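\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Learning definable hypotheses on monadically dependent classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask on which background structures logically defined properties can be learned in sublinear time once the structure has been indexed. For first-order logic on hereditary graph classes we determine the boundary. On every monadically dependent class, an index built in polynomial time allows us to find parameters of minimum training error in time polynomial in the number of examples and logarithmic in the size of the graph. With a randomized index, the expected learning time does not depend on the graph at all. The examples may be tuples, their labels may be faulty, and no exponent depends on the quantifier rank of the formula. On every other hereditary class, such an algorithm would refute the Strong Exponential Time Hypothesis. The algorithm rests on a general theorem about set systems of polynomial growth. It also applies to monadic second-order logic, and it gives online learners with logarithmically many mistakes and polylogarithmic time per round.
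\end{abstract}

\section{Introduction}

We work in the declarative learning framework of Grohe and Tur\'an \cite{GT}. A large \emph{background structure} $G$ with $n$ elements describes the data. A formula $\phi(\bar x;\bar y)$ has $k$ \emph{instance variables} $\bar x$ and $\ell$ \emph{parameter variables} $\bar y$. Every choice of parameters $\bar v$ defines a \emph{hypothesis}, which accepts a $k$-tuple $\bar u$ if $G\models\phi(\bar u;\bar v)$. The learner receives $m$ labeled $k$-tuples and has to find a hypothesis that misclassifies as few of them as possible.

\begin{example}
Let $G$ be a network of employees, projects and documents. An auditor marks some pairs (employee, document) as permitted and others as forbidden, and makes occasional mistakes. A candidate rule says that an employee may read a document if both are within distance two of project $y_1$, unless the employee reports to $y_2$. Here $k=\ell=2$. The auditor wants the best $y_1,y_2$ after every change of the marks, without a new pass over the network.
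\end{example}

Sublinear learning is impossible without preparation, even on strings \cite{GLR}. Grohe, L\"oding and Ritzert \cite{GLR} therefore allowed an \emph{indexing phase}, which sees $G$ but no examples. Grienenberger and Ritzert \cite{GR} showed that on trees a linear indexing phase suffices to learn monadic second-order (MSO) formulas in time $O(m\log n)$, provided that $k=1$ and the labels are correct. They asked about tuples, about more general structures, and about faulty examples.

Their algorithm writes the examples into the tree as colors and updates the run of an automaton. A set of pairs is not a coloring, and most graphs do not support automata. The question behind the three problems is thus what makes learning with an index possible in the first place.

\subsection{Our Results}

A graph class is \emph{monadically dependent} if no first-order (FO) transduction produces all graphs from it. This includes all nowhere dense classes, such as planar graphs, and all classes of bounded clique-width or twin-width. Our main result is the following.

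\begin{theorem}\label{thm:main}
Let $\K$ be a monadically dependent class of colored graphs and let $k,\ell\ge1$. There is a constant $g$ such that for every FO formula $\phi$ with $k$ instance variables and $\ell$ parameter variables the following holds. A graph $G\in\K$ can be indexed in time $O(n^g)$, so that for every sequence of $m$ examples, parameters of minimum training error can be found in time
\[
O(m^{2\ell+4}\log n).
\]
With a randomized index, the expected learning time is $O(m^{2\ell+4})$.
\end{theorem}

Beyond $k$ and $\ell$, the formula affects only the constant factors. The learner uses the given formula and attains the exact optimum.

For hereditary classes, that is, classes closed under induced subgraphs, the assumption cannot be weakened. Suppose that such a class is not monadically dependent. Then under the Strong Exponential Time Hypothesis (SETH), some fixed formula with $k=\ell=1$ admits no polynomial index with learning time $m^{O(1)}n^{o(1)}$, even for correct labels (Theorem~\ref{thm:lower}).

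The proof of Theorem~\ref{thm:main} has three parts.
\begin{enumerate}
\item If the VC dimension is $d$, then all classifications of the $m$ examples, with their multiplicities, can be computed by counting the parameters that accept at most $d+1$ examples at a time.
\item These short counting queries can be answered in constant time. A table of all answers would have $n^{k(d+1)}$ entries, and $d$ grows with the formula. We build a structure in which the exponent depends only on the dual VC density.
\item On monadically dependent classes, the VC density is at most $\ell$ and the dual VC density is at most $k$.
\end{enumerate}
The first two parts involve no logic (Theorem~\ref{thm:general}). They give a polynomial index whenever the VC dimension is bounded and the formula can be evaluated in polynomial time. For MSO on trees and on graphs of bounded clique-width, the first part works with a linear index (Corollary~\ref{cor:mso}). This answers the three questions of \cite{GR} simultaneously. Section~\ref{sec:online} treats online learning.

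Two limits should be stated. The index in Theorem~\ref{thm:main} is polynomial, and we do not make it almost linear. The lower bound concerns learners that must keep the given formula.

\subsection{Related work}

Grohe and Ritzert \cite{GRdeg} learn FO formulas in sublinear time on structures of small degree. Van Bergerem, Grohe and Ritzert \cite{BGRi} give a fixed-parameter algorithm on nowhere dense classes. It reads the whole graph after receiving the examples, may use additional parameters and quantifiers, and is optimal up to an additive error. Van Bergerem, Grohe and Runde \cite{BGRu} find consistent MSO hypotheses for tuples on graphs of bounded clique-width. Their running time is $(m+1)^{f}n^2$, where $f$ also depends on the quantifier rank and the clique-width. They show that the exponent of $m$ cannot be an absolute constant under standard assumptions. PAC learning for a counting logic is studied in \cite{BLS}.

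The closest general result is Chernikov's recent theorem \cite{Che} that classes of VC dimension $d$ have proper sample compression schemes of size $2^{O(d)}$. Tabulating the reconstruction map gives a polynomial index and a learning phase polynomial in $m$, with both exponents exponential in $d$. But $d$ is not bounded in terms of $k$ and $\ell$. For MSO on strings it is not even elementary in the formula \cite{GT}. The smaller schemes of Cai et al.\ \cite{Cai} do not return parameters for the given formula. Neither result counts hypotheses, which our online learners require.

We use the recent theorems on model checking \cite{DMT} and on neighborhood complexity \cite{DMMPT} for monadically dependent classes as black boxes. Several further ideas are borrowed.
\begin{itemize}
\item That bounded VC dimension shortens inclusion--exclusion formulas goes back to Naiman and Wynn \cite{NW}. The basis in Lemma~\ref{lem:recover} consists of the order-shattered sets of Anstee, R\'onyai and Sali \cite{ARS}.
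\item Lemma~\ref{lem:count} combines chaining and packing, as in \cite{Hau}, with the multi-level structures of geometric range searching \cite{Mat}.
\item Isolation by random sampling is due to Valiant and Vazirani \cite{VV}. The induction on the number of parameters in Theorem~\ref{thm:types} follows \cite{ADHMS}.
\end{itemize}
Theorem~\ref{thm:types} is known for nowhere dense classes \cite{PST}, for bounded clique-width \cite{PP}, and for $k=\ell=1$ \cite{DMMPT}. We prove it in general because we know no reference for tuples.

\section{Preliminaries}

Graphs are finite, and a colored graph has a fixed finite set of unary predicates. We write $[t]=\{1,\dots,t\}$. Logarithms are binary unless written $\ln$.

\subsection{Learning Model}

Fix $\phi(\bar x;\bar y)$ and a structure $G$ with universe $V=[n]$, where $n\ge2$. Put $X=V^k$, $Y=V^\ell$ and $N=|Y|$. We number the elements of $Y$ lexicographically. For $x\in X$ let
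\[
Y_x=\{y\in Y: G\models\phi(x;y)\}.
\]
The incidence matrix of these sets is the \emph{table} of $\phi$.

A \emph{training sequence} is $S=((x_1,c_1),\dots,(x_m,c_m))$ with $x_i\in X$ and $c_i\in\{0,1\}$. Repetitions and contradictions are allowed. The \emph{trace} of $y$ on $S$ is the vector in $\{0,1\}^m$ whose $i$-th entry is $1$ exactly if $y\in Y_{x_i}$. The \emph{training error} of $y$ is the Hamming distance between its trace and $(c_1,\dots,c_m)$. If it is zero, $y$ is \emph{consistent} with $S$. The \emph{histogram} of $S$ lists all traces that occur, each with the number of $y\in Y$ having it.

In \emph{parameter learning} we seek $y$ of minimum training error. In \emph{model learning} we may also choose $\phi$ among the formulas of a given quantifier rank. There are finitely many of these up to equivalence. Running a parameter learner for each of them therefore extends all our upper bounds to model learning.

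\subsection{Access Model}

An \emph{indexing algorithm} first reads $G$ and produces an index. In the learning phase it receives $S$ and has read access to $G$ and the index. We use a random access machine with words of $O(\log n)$ bits. As in \cite{GR}, the class and the formula are fixed, and constant factors may depend on both. Our randomized algorithms always give correct answers. Their expected time is taken over the index, for each fixed $S$.

\subsection{PAC learning}

Let $\pi(m)$ be the largest number of traces on $m$ instances. Dually, let $\pi^*(m)$ be the largest number of distinct sets $Y_x\cap R$, where $x$ varies and $R\subseteq Y$ has at most $m$ elements. The \emph{VC dimension} is the largest $d$ with $\pi(d)=2^d$. The least exponents of polynomial growth of $\pi$ and $\pi^*$ on a class are the \emph{VC density} and the \emph{dual VC density}.

Suppose that $O((d+\log(1/\delta))/\eps^2)$ examples are drawn independently from any distribution. With probability at least $1-\delta$, a hypothesis of minimum training error then has expected error within $\eps$ of the best hypothesis \cite{SB}. Thus Theorem~\ref{thm:main} also gives a proper agnostic PAC learner.

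\subsection{Monadic dependence}

An FO \emph{transduction} makes a fixed number of copies of each vertex, adds a fixed number of arbitrary colors, and defines a new vertex set and edge relation by fixed formulas. Transductions compose. Hence colorings and transductions of monadically dependent classes are monadically dependent.

We use the following results. In the first three, $\K$ is monadically dependent.

\begin{fact}[\cite{BS,EK}]\label{fact:def}
Every FO formula $\theta(\bar x;\bar y)$ has bounded VC dimension on $\K$. Consequently there is an FO formula $\psi(\bar x;\bar z_1,\dots,\bar z_t)$ with the following property. For every $G\in\K$, every set $B$ of at least two instance tuples and every $\bar v$, there are $\bar b_1,\dots,\bar b_t\in B$ such that $\psi(\,\cdot\,;\bar b_1,\dots,\bar b_t)$ and $\theta(\,\cdot\,;\bar v)$ agree on $B$.
\end{fact}

\begin{fact}[\cite{DMMPT}]\label{fact:nc}
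For every $\eps>0$ there is $c$ such that for all $G\in\K$ and nonempty $A\subseteq V(G)$, the neighborhoods of the vertices of $G$ have at most $c|A|^{1+\eps}$ distinct intersections with $A$.
\end{fact}

\begin{fact}[\cite{DMT}]\label{fact:mc}
If $\K$ consists of uncolored graphs, there is $a$ such that every fixed FO sentence can be decided on $\K$ in time $O(n^a)$.
\end{fact}

\begin{fact}[\cite{DMTflip}]\label{fact:hard}
Let $\K$ be a hereditary graph class that is not monadically dependent. There are FO formulas $\delta(x)$ and $\eta(x,y)$ and a polynomial-time algorithm that, given any graph $H$, computes $G\in\K$ in which $\delta$ defines $V(H)$ and $\eta$ defines on it the edge relation of $H$.
\end{fact}

\section{Monadically independent classes}

We begin with the negative result. The Orthogonal Vectors problem asks whether two sets $A,B$ of $M$ Boolean vectors contain a pair with disjoint supports. Under SETH it cannot be solved in time $O(M^{2-\gamma})$ in dimension $\lceil\log^2M\rceil$, for any $\gamma>0$ \cite{Wil}.

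\begin{theorem}\label{thm:lower}
Assume SETH, and let $\K$ be a hereditary graph class that is not monadically dependent. There are an FO formula $\phi(x;y)$ and $\eps>0$ such that no indexing algorithm for $\K$ with polynomial indexing time finds a consistent parameter, whenever one exists, in time $m^{O(1)}n^{\eps}$.
\end{theorem}

\begin{proof}
Take $\delta,\eta$ from Fact~\ref{fact:hard}. Choose $a\ge1$ such that its algorithm runs in time $O(|V(H)|^a)$. Put
\[
\phi(x;y)=\delta(x)\wedge\delta(y)\wedge\eta(x,y),\qquad \eps=\frac1{2a}.
\]
Suppose there is an algorithm with indexing time $O(n^g)$ and learning time $O(m^gn^\eps)$, where $g\ge1$.

Given an instance $A,B$ of dimension $D=\lceil\log^2M\rceil$, split $A$ into blocks of size at most $s=\lceil M^{1/(2ag)}\rceil$. For each block form a graph $H$. It has one vertex for each vector of the block, one for each coordinate, and one further vertex $w$. A vector is adjacent to $w$ and to the coordinates in its support. Compute the corresponding $G\in\K$, which has $O(s^a)$ vertices, and index it. Over all blocks this takes time $O(Ms^{ag})=O(M^{3/2})$.

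For $b\in B$, use the positive example $w$ and, as negative examples, the coordinates in the support of $b$. The consistent parameters are exactly the vectors of the block that are orthogonal to $b$. Run the learner up to its time bound and check its output directly. Doing so for all blocks and all $b$ takes time
\[
O\bigl(M\cdot (M/s)\cdot D^{g}s^{1/2}\bigr)=O\bigl(M^{2-1/(4ag)}\log^{2g}M\bigr).
\]
This contradicts SETH.
\end{proof}

The same reduction excludes randomized learners under the randomized form of SETH.

\section{Hypothesis classes of polynomial growth}

In this section the table may be any Boolean matrix with rows $X$ and columns $Y$.

\begin{theorem}\label{thm:general}
Fix $c,\alpha,\beta\ge1$ and $\eps>0$. Suppose that $\pi(m)\le cm^\alpha$ and $\pi^*(m)\le cm^\beta$ for all $m\ge1$, and put $u=\max\{3,|X|,|Y|\}$. From the table one can build an index in time $O(|X|^2|Y|^\beta u^\eps)$ which, for any sequence of $m$ examples, yields
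\begin{enumerate}
\item[(a)] the histogram in time $O(m^{2\alpha+3})$;
\item[(b)] a parameter of minimum training error in time $O(m^{2\alpha+3}\log u)$;
\item[(c)] such a parameter in expected time $O(m^{2\alpha+3})$, if the index is randomized.
\end{enumerate}
The constant factors depend only on $c,\alpha,\beta,\eps$.
\end{theorem}

The VC dimension $d$ satisfies $2^d\le cd^\alpha$ if $d\ge1$, so it is bounded by a constant. A \emph{counting query} on a set $R\subseteq Y$ gives instances $x_1,\dots,x_j$ and asks for
\[
|R\cap Y_{x_1}\cap\dots\cap Y_{x_j}|.
\]
We call $j$ its \emph{length}. We first show that queries of length at most $d+1$ suffice, and then how to answer them.

\subsection{Recovering multiplicities from short queries}

Let $P\subseteq\{0,1\}^t$. A set $I\subseteq[t]$ is \emph{shattered} by $P$ if every vector in $\{0,1\}^I$ is a restriction of a member of $P$. For $\mu\colon P\to\mathbb N$ define the \emph{moment}
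\[
\widehat\mu(I)=\sum_{\substack{\sigma\in P\\ \sigma_i=1\text{ for all }i\in I}}\mu(\sigma).
\]

\begin{lemma}\label{lem:recover}
For every $P\subseteq\{0,1\}^t$ there is a family $\mathcal B(P)$ of $|P|$ sets, each shattered by $P$, such that every $\mu\colon P\to\mathbb N$ is determined by its moments on $\mathcal B(P)$. Computing $\mathcal B(P)$, and recovering $\mu$ from these moments, each take $O((t+1)^2|P|^2)$ operations. The values involved are at most $\widehat\mu(\emptyset)$.
\end{lemma}

\begin{proof}
Put $\mathcal B(\emptyset)=\emptyset$. If $t=0$ and $P$ is nonempty, put $\mathcal B(P)=\{\emptyset\}$. For $t>0$, let $P'$ be the projection of $P$ to the first $t-1$ coordinates, and let
\[
P''=\{\sigma\in P':\sigma0\in P\text{ and }\sigma1\in P\}.
\]
Then $|P|=|P'|+|P''|$. Define
\[
\mathcal B(P)=\mathcal B(P')\cup\{I\cup\{t\}:I\in\mathcal B(P'')\}.
\]
If $P''$ shatters $I$, then $P$ shatters $I\cup\{t\}$. The claims about size and shattering follow by induction.

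To recover $\mu$, let $\mu'(\sigma)$ be the sum of $\mu$ over the extensions of $\sigma\in P'$. It has the same moments as $\mu$ on subsets of $[t-1]$, so we obtain $\mu'$ recursively. This gives $\mu$ on the unique extension of each $\sigma\in P'\setminus P''$.

For $\sigma\in P''$ put $\mu''(\sigma)=\mu(\sigma1)$. For $I\in\mathcal B(P'')$ we have
\[
\widehat{\mu''}(I)=\widehat\mu(I\cup\{t\})-
\sum_{\substack{\sigma\in P'\setminus P'',\ \sigma1\in P\\ \sigma_i=1\text{ for all }i\in I}}\mu'(\sigma).
\]
The right side is known, so a second recursive call gives $\mu''$. Finally, $\mu(\sigma0)=\mu'(\sigma)-\mu''(\sigma)$ for $\sigma\in P''$.

We compute the recursion tree and its families $\mathcal B$ once. It has $t+1$ levels, and the sizes of the sets on each level add up to $|P|$. A node with a set of size $p$ costs $O((t+1)p^2)$ operations. This gives the time bound. Every value computed is a sum of values of $\mu$ over a subset of $P$.
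\end{proof}

\subsection{Answering short queries}

The idea is to approximate an instance by a chain of ever closer instances. Consecutive members of the chain differ on a small set of parameters, and we recurse into that set. Fine approximations are numerous, but their difference sets are small, and the two effects cancel.

\begin{lemma}\label{lem:count}
Fix $r\in\mathbb N$ and $\eps>0$, and suppose that $\pi^*(m)\le cm^\beta$ for all $m\ge1$, where $c,\beta\ge1$. For every $R\subseteq Y$ one can build, in time $O(|X|^2|R|^\beta u^\eps)$, a structure that answers counting queries on $R$ of length at most $r$ in constant time. It also returns the sum of the numbers of the counted elements.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Put
\[
\delta=\frac{\eps}{2\beta r},\qquad b=\lceil u^\delta\rceil,\qquad J=\lfloor1/\delta\rfloor+1.
\]
Then $J$ is a constant and $b^J>u$. We define structures $D_i(R)$ for queries of length at most $i$. Each stores the size of $R$ and the sum of the numbers of its elements. If $i=0$ or $R$ is empty, it stores nothing else.

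\emph{Construction.} Let $i\ge1$ and $R\ne\emptyset$. Define the distance between two instances as
\[
\Delta(x,x')=|R\cap(Y_x\mathbin{\triangle}Y_{x'})|.
\]
For $j=0,\dots,J$, greedily choose an inclusion-maximal set $Z_j\subseteq X$ whose pairwise distances exceed $|R|/b^j$. Every instance is then within distance $|R|/b^j$ of a member of $Z_j$. The set $Z_0$ has a single element $z_0$. Since $|R|/b^J<1$, every $x\in X$ has distance zero from some $z_J(x)\in Z_J$. We store the map $x\mapsto z_J(x)$.

For $j\ge1$ and $z\in Z_j$, store a \emph{parent} $p\in Z_{j-1}$ with $\Delta(z,p)\le|R|/b^{j-1}$. Put
\[
R^+_{j,z}=R\cap(Y_z\setminus Y_p),\qquad R^-_{j,z}=R\cap(Y_p\setminus Y_z).
\]
Both sets have size at most $|R|/b^{j-1}$. Recursively build $D_{i-1}$ for all these sets and for $R\cap Y_{z_0}$.

\emph{Queries.} Let $x$ be the first instance of a query. Following parents from $z_J=z_J(x)$ gives $z_J,z_{J-1},\dots,z_0$. By telescoping,
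\[
\mathbf 1_{R\cap Y_x}=\mathbf 1_{R\cap Y_{z_0}}+\sum_{j=1}^J\bigl(\mathbf 1_{R^+_{j,z_j}}-\mathbf 1_{R^-_{j,z_j}}\bigr).
\]
Multiply this identity by the indicator functions of the remaining instances and sum over $Y$. The answer is a signed sum of $2J+1$ answers to shorter queries. The same holds when each element is weighted by its number. The query time is therefore $O((2J+1)^r)$.

\emph{Size of the sets $Z_j$.} Draw $s=\lceil2b^j\ln u\rceil$ independent uniform elements of $R$. Two fixed members of $Z_j$ agree on all of them with probability at most $(1-b^{-j})^s\le u^{-2}$. There are fewer than $u^2$ pairs, so some outcome distinguishes all members. Hence
\[
|Z_j|\le\pi^*(s)\le Lb^{j\beta},\qquad\text{where }L=c(3\ln u)^\beta.
\]

\emph{Indexing time.} Let $w_i(R)$ be the sum of the sizes of all sets for which a structure is built within $D_i(R)$, including $R$. We claim that
\[
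w_i(R)\le K^i|R|^\beta,\qquad\text{where }K=2+2JLb^\beta.
\]
This holds for $i=0$ and for empty $R$. Otherwise, induction gives
\[
w_i(R)\le|R|+K^{i-1}|R|^\beta+\sum_{j=1}^J2Lb^{j\beta}K^{i-1}\Bigl(\frac{|R|}{b^{j-1}}\Bigr)^{\beta}\le K^i|R|^\beta.
\]
Apart from the recursive calls on nonempty sets, treating a nonempty set $R'$ takes time $O(|X|^2|R'|)$. Finally, $K^r=O(u^{\eps/2}(\ln u)^{\beta r})=O(u^\eps)$.
\end{proof}

Note that the query length $r$, and with it the VC dimension, has disappeared from the exponent.

\subsection{Algorithms}

We now prove Theorem~\ref{thm:general}. The algorithm has three parts, of which only the first runs before the examples are known.

\paragraph{The indexing algorithm.}
Split $Y$ into two intervals of almost equal size, and continue recursively down to single elements. Apply Lemma~\ref{lem:count} with $r=d+1$ and $\eps/2$ to each interval obtained, including $Y$. On each of the $O(\log u)$ levels, the sum of $|R|^\beta$ is at most $N^\beta$.

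For (c), also choose independent random sets $R_{i,j}\subseteq Y$ for $1\le i\le\lceil8\ln u\rceil$ and $0\le j\le\lceil\log N\rceil$. The set $R_{i,j}$ contains each element independently with probability $2^{-j-1}$. Apply Lemma~\ref{lem:count} to these sets too, and tabulate $\lceil\log h\rceil$ for $h\in[N]$. The total time is $O(|X|^2N^\beta u^\eps)$.

\paragraph{The histogram algorithm.}
Let $P_t$ be the set of traces on the first $t$ examples, and let $\mu_t(\sigma)$ be the number of parameters with trace $\sigma$. Initially $P_0$ consists of the empty vector, with multiplicity $N$.

Suppose that $P_t$ and $\mu_t$ are known. Let $\nu(\sigma)$ be the number of $y\in Y_{x_{t+1}}$ with trace $\sigma$ on the first $t$ examples. This is a function on the known set $P_t$, and
\[
\widehat\nu(I)=\Bigl|Y_{x_{t+1}}\cap\bigcap_{i\in I}Y_{x_i}\Bigr|.
\]
Every $I\in\mathcal B(P_t)$ is shattered, so $|I|\le d$. The moments required by Lemma~\ref{lem:recover} are therefore counting queries of length at most $d+1$. Recover $\nu$ and set
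\[
\mu_{t+1}(\sigma1)=\nu(\sigma),\qquad\mu_{t+1}(\sigma0)=\mu_t(\sigma)-\nu(\sigma).
\]
The vectors with a positive value form $P_{t+1}$.

In total we make at most $m\pi(m)$ queries and $O(m^3\pi(m)^2)$ further operations. This proves (a).

\paragraph{The tracing algorithm.}
Choose $\sigma\in P_m$ closest to the given labels, and let $U$ be the set of parameters with trace $\sigma$. We need one element of $U$.

For any indexed set $R$, the number of elements of $R$ with a given trace is a function on $P_m$. Its moments on $\mathcal B(P_m)$ are counting queries on $R$ of length at most $d$. Lemma~\ref{lem:recover} thus gives $|U\cap R|$ with at most $\pi(m)$ queries and $O(m^2\pi(m)^2)$ further operations. Starting from $Y$, we repeatedly move to a half of the current interval that meets $U$. After $O(\log u)$ steps we reach an element of $U$. This proves (b).

For (c), let $j=\lceil\log|U|\rceil$ and $p=2^{-j-1}$. The size of $U$ is known from the histogram. Since $1/4<|U|p\le1/2$,
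\begin{equation}\label{eq:isolate}
\Pr\bigl[|U\cap R_{i,j}|=1\bigr]=|U|\,p\,(1-p)^{|U|-1}\ge\tfrac18.
\end{equation}
Compute $|U\cap R_{i,j}|$ for $i=1,2,\dots$ until it equals one. Then apply Lemma~\ref{lem:recover} to the sums of element numbers instead of the counts. The value at $\sigma$ is the number of the isolated element.

The expected number of trials is at most eight. All trials fail with probability at most $1/u$, and in that case we use (b). This completes the proof of Theorem~\ref{thm:general}.\hfill$\square$

\medskip
By the lemmas of Sauer and Assouad, VC dimension at most $d$, where $d\ge1$, allows $\alpha=d$ and $\beta=2^{d+1}$. So the theorem applies to every hypothesis class of bounded VC dimension.

The length $d+1$ cannot be reduced. The vectors of even weight in $\{0,1\}^{d+1}$ and those of odd weight both form classes of VC dimension $d$. They give the same answers to all queries on $Y$ of length at most $d$, yet they have no trace in common.

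\subsection{Monadic second-order logic}

The histogram algorithm and the deterministic tracing algorithm access the structure only through counting queries on intervals. Any faster way of answering these can be substituted. For recent work on counting queries in sparse graphs, see \cite{BSc}. On trees, standard automata techniques suffice.

\begin{corollary}\label{cor:mso}
For every MSO formula $\phi(\bar x;\bar y)$ on labeled binary trees, parameters of minimum training error can be found with indexing time $O(n)$ and learning time $O(m^{2\ell+3}\log^2n)$. The same holds for graphs of bounded clique-width, given with a clique-width expression of size $O(n)$.
\end{corollary}

\begin{proof}
On these structures $\pi(m)=O(m^\ell)$ \cite{PP}. It suffices to answer counting queries of bounded length on intervals in time $O(\log n)$.

Number the nodes in preorder. For each query length $j\le d+1$, an MSO formula expresses that $\bar y$ lies lexicographically between $\bar z$ and $\bar z'$ and satisfies $\phi(\bar x_i;\bar y)$ for all $i\le j$. Take a deterministic tree automaton for it, which reads the values of the variables as node labels.

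Tree contraction \cite{MR} gives, in linear time, a binary expression of depth $O(\log n)$ that assembles the tree from its nodes. Each composite subexpression is a subtree with at most one hole. Its effect on the automaton is a state or a map on states. For every subexpression, every subset of the variables $\bar y$ and every effect, store the number of placements of these variables in the subexpression that have this effect. These tables have constant size and combine in constant time.

A query marks a constant number of nodes with the other variables. We recompute the $O(\log n)$ tables above them in temporary memory and read off the answer at the root. For clique-width, translate $\phi$ to the tree of the expression \cite{CMR}.
\end{proof}

\section{First-order logic}

To apply Theorem~\ref{thm:general}, we need growth exponents that do not depend on the quantifier rank. For $A\subseteq V(G)$, call a set
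\[
\{\bar a\in A^k:G\models\phi(\bar a;\bar v)\}
\]
a \emph{$\phi$-type over $A$}.

\begin{theorem}\label{thm:types}
Let $\K$ be a monadically dependent class of colored graphs, let $\phi(\bar x;\bar y)$ be an FO formula with $|\bar y|=\ell$, and let $\eps>0$. For $G\in\K$ and nonempty $A\subseteq V(G)$, the number of $\phi$-types over $A$ is $O(|A|^{\ell+\eps})$.
\end{theorem}

For one parameter, we name each type by a tuple over $A$. Random colors make many of these names unique, and unique names define a graph to which Fact~\ref{fact:nc} applies.

\subsection{Isolating tuples}

\begin{lemma}\label{lem:isolate}
Let $\mathcal W$ be a family of nonempty subsets of $A^s$, and put $\Lambda=\lceil\log|A|\rceil+1$. There are $A_1,\dots,A_s\subseteq A$ such that at least $|\mathcal W|/(8\Lambda)^s$ members of $\mathcal W$ have exactly one tuple in $A_1\times\dots\times A_s$.
\end{lemma}

\begin{proof}
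Independently for each $i$, choose $j\in\{0,\dots,\Lambda-1\}$ uniformly and put each element of $A$ into $A_i$ with probability $2^{-j-1}$. By the calculation in \eqref{eq:isolate}, any fixed nonempty subset of $A$ meets $A_i$ in exactly one element with probability at least $1/(8\Lambda)$.

Fix $W\in\mathcal W$. With at least this probability, $A_1$ contains exactly one of the first entries of tuples in $W$, say $a_1$. Given this, $A_2$ contains, with at least the same probability, exactly one of the second entries of the tuples in $W$ that begin with $a_1$. Continue through all coordinates. With probability at least $(8\Lambda)^{-s}$, exactly one tuple of $W$ survives. The lemma follows by linearity of expectation.
\end{proof}

\subsection{Counting types}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
We use induction on $\ell$, for all classes and formulas simultaneously. We may assume $|A|\ge2$. We treat $A$ as an additional color, which preserves monadic dependence.

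\emph{One parameter.} Apply Fact~\ref{fact:def} to the instance set $A^k$. It gives a fixed formula $\psi(\bar x;\bar z)$, with $s=|\bar z|\ge1$, such that every $\phi$-type over $A$ is defined on $A^k$ by $\psi$ with some tuple from $A^s$. Let
\[
\rho(\bar z,y)=\forall\bar x\in A^k\,\bigl(\psi(\bar x;\bar z)\leftrightarrow\phi(\bar x;y)\bigr).
\]
Choose one vertex for each type, and let $U$ be the set of chosen vertices outside $A$. There are at most $|U|+|A|$ types. The sets
\[
W_v=\{\bar a\in A^s:G\models\rho(\bar a,v)\}\qquad(v\in U)
\]
are nonempty. They are pairwise disjoint, because a tuple $\bar a$ defines only one subset of $A^k$.

Lemma~\ref{lem:isolate} gives sets $A_1,\dots,A_s$ and $U'\subseteq U$ with $|U'|\ge|U|/(8\Lambda)^s$, such that for $v\in U'$ the set $W_v$ has a unique tuple $\bar a_v$ in $A_1\times\dots\times A_s$. Let $H$ be the graph on $V(G)$ that joins each $v\in U'$ to the entries of $\bar a_v$. Its edges are defined by the symmetric closure of the formula
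\[
U'(y)\wedge\exists\bar z\,\Bigl(\rho(\bar z,y)\wedge\bigwedge_{i\le s}A_i(z_i)\wedge\bigvee_{i\le s}z_i=x\Bigr).
\]
This is one fixed transduction, with colors $A,A_1,\dots,A_s,U'$. So all graphs $H$ arising in this way lie in one monadically dependent class. By Fact~\ref{fact:nc}, the vertices of $U'$ have $O(|A|^{1+\eps/2})$ distinct neighborhoods in $H$.

The tuples $\bar a_v$ are distinct, and at most $s^s$ tuples have the same set of entries. Therefore
\[
|U|\le(8\Lambda)^ss^s\cdot O(|A|^{1+\eps/2})=O(|A|^{1+\eps}).
\]

\emph{Several parameters.} Write the formula as $\phi(\bar x;\bar y,y')$ with $|\bar y|=\ell-1\ge1$. First regard $\bar x\bar y$ as the instance and $y'$ as the only parameter. For a fixed value $\bar v$ of $\bar y$, apply the one-parameter case to $A$ together with the entries of $\bar v$. It shows that the family
\[
\mathcal T(\bar v)=\bigl\{\{\bar a\in A^k:G\models\phi(\bar a;\bar v,v')\}:v'\in V(G)\bigr\}
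\]
has $O(|A|^{1+\eps/2})$ members. It remains to bound the number of distinct families $\mathcal T(\bar v)$.

Apply Fact~\ref{fact:def}, with the same partition of the variables, to the instance set $A^k\times\{\bar v\}$. The parameters it supplies consist of elements of $A$ and copies of $\bar v$. We obtain a fixed formula $\psi(\bar x,\bar z;\bar y)$, with $s=|\bar z|$, such that every member of $\mathcal T(\bar v)$ is defined on $A^k$ by $\psi(\,\cdot\,,\bar b;\bar v)$ for some $\bar b\in A^s$. Put
\[
\chi(\bar z;\bar y)=\exists y'\,\forall\bar x\in A^k\,\bigl(\phi(\bar x;\bar y,y')\leftrightarrow\psi(\bar x,\bar z;\bar y)\bigr).
\]
Then $\mathcal T(\bar v)$ consists exactly of the sets defined by $\psi(\,\cdot\,,\bar b;\bar v)$ for those $\bar b\in A^s$ that satisfy $\chi(\bar b;\bar v)$. Since $|A|\ge2$, it is determined by the type of $\bar v$ over $A$ for the single formula
\[
\theta(\bar x,\bar z,w,w';\bar y)=\bigl(w=w'\wedge\psi(\bar x,\bar z;\bar y)\bigr)\vee\bigl(w\ne w'\wedge\chi(\bar z;\bar y)\bigr).
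\]
By induction there are $O(|A|^{\ell-1+\eps/2})$ such types. Multiplying the two bounds finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first compute the table. To evaluate $\phi$ on a tuple, mark its $k+\ell$ entries with new colors. Encode all colors by attaching $2+i$ leaves to each vertex whose set of colors has number $i\ge0$. The original vertices are those of degree at least two, and their colors are FO-definable.

The resulting uncolored graphs form a transduction of $\K$ that depends only on $\K,k,\ell$. By Fact~\ref{fact:mc}, the table can be computed in time $O(n^{k+\ell+a})$, where $a$ depends only on $\K,k,\ell$.

Any $m$ instances involve at most $km$ vertices. Theorem~\ref{thm:types} therefore gives $\pi(m)=O(m^{\ell+1/2})$. Exchanging the roles of $\bar x$ and $\bar y$ gives $\pi^*(m)=O(m^{k+1/2})$.

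Apply Theorem~\ref{thm:general} with $\alpha=\ell+1/2$, $\beta=k+1/2$ and $\eps=1/(2k)$. Then $u^\eps=O(n^{\ell/2})$, so the index is built from the table in time $O(n^{2k+k\ell+\ell})$. Since $2\alpha+3=2\ell+4$, the learning times are as claimed.
\end{proof}

\section{Online learning}\label{sec:online}

In online learning, instances arrive one at a time, and the learner must predict each label before seeing it. Maintaining a consistent hypothesis, as in \cite{GR}, does not by itself bound the number of wrong predictions. The histogram lets us run the classical algorithms that do.

\begin{theorem}\label{thm:online}
Let $\K$ and $\phi$ be as in Theorem~\ref{thm:main}, and let $G\in\K$ be indexed.
\begin{enumerate}
\item[(a)] If some hypothesis explains all labels, a deterministic learner makes at most $\ell\log n$ mistakes. It needs time $O(\log^{2\ell+4}n)$ per round, however long the sequence is.
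\item[(b)] On any fixed sequence of known length $T$, a randomized learner makes in expectation at most $\sqrt{T\ell\ln n/2}$ more mistakes than the best hypothesis. It needs $O(T^{2\ell+4})$ operations, including real arithmetic, per round.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), store only the examples on which a mistake was made. Given a new instance, compute the histogram of the stored examples together with this instance. Among the parameters consistent with the stored examples, it tells us how many accept the instance and how many reject it. Predict with the majority. This is the Halving algorithm \cite{Lit}. Each mistake at least halves the number of consistent parameters, and the target always remains. So at most $\log N=\ell\log n$ examples are ever stored, and Theorem~\ref{thm:general}(a) gives the time bound.

For (b), give a parameter with $e$ past errors the weight $\exp(-e\sqrt{8\ln N/T})$. Predict $1$ with probability equal to the fraction of the weight that accepts the new instance. Parameters with equal traces have equal weights, so this fraction can be read from the histogram. The regret bound is the standard one for $N$ experts \cite[Theorem~2.2]{CL}.
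\end{proof}

The logarithmic mistake bound cannot be avoided. The half-graphs form a monadically dependent class, and a half-graph on $n$ vertices has $n/2$ nested neighborhoods. Binary search among them forces $\Omega(\log n)$ mistakes.

\section{Conclusion}

Assuming SETH, first-order parameter learning on a hereditary graph class admits a polynomial index and a learning time of $m^{O(1)}\log n$ exactly when the class is monadically dependent. On these classes the learner can handle tuples and faulty examples, and it returns an exact optimum. The algorithm needs no decomposition of the graph once the table is known. It uses only that the numbers of types over instances and over parameters grow polynomially.

Three questions remain. The first is whether the indexing time can be made almost linear on all monadically dependent classes. By Section~4, it would suffice to answer short counting queries on intervals after such a preprocessing. The second is the best exponent of $m$ as a function of $\ell$. The third is whether Theorem~\ref{thm:lower} extends to learners that may choose a different formula with more parameters.

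\begin{thebibliography}{99}\small
\bibitem{ARS} R.~P. Anstee, L.~R\'onyai, A.~Sali. Shattering news. \emph{Graphs Combin.} 18, 2002.
\bibitem{ADHMS} M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson, S.~Starchenko. Vapnik--Chervonenkis density in some theories without the independence property, I. \emph{Trans. AMS} 368, 2016.
\bibitem{BS} J.~T. Baldwin, S.~Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame J. Formal Logic} 26, 1985.
\bibitem{BGRi} S.~van Bergerem, M.~Grohe, M.~Ritzert. On the parameterized complexity of learning first-order logic. PODS 2022.
\bibitem{BGRu} S.~van Bergerem, M.~Grohe, N.~Runde. The parameterized complexity of learning monadic second-order logic. CSL 2025.
\bibitem{BLS} S.~van Bergerem, J.~F. Lange, N.~Schweikardt. Complexity of clique-guarded first-order logic with counting. arXiv:2606.24848, 2026.
\bibitem{BSc} S.~van Bergerem, N.~Schweikardt. Counting on nowhere dense classes. arXiv:2609.18875, 2026.
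\bibitem{Cai} Y.~Cai, V.~Gupta, Y.~Jiang, C.~Liaw, A.~Mehta, S.~Moran, G.~Velegkas, D.~Wang, M.~K. Warmuth. Near-quadratic sample compression for all VC classes. arXiv:2611.25011, 2026.
\bibitem{CL} N.~Cesa-Bianchi, G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{Che} A.~Chernikov. Proper sample compression schemes for VC classes. arXiv:2611.40502, 2026.
\bibitem{CMR} B.~Courcelle, J.~A. Makowsky, U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33, 2000.
\bibitem{DMMPT} J.~Dreier, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, S.~Toru\'nczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941, 2026.
\bibitem{DMTflip} J.~Dreier, N.~M\"ahlmann, S.~Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. STOC 2024.
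\bibitem{DMT} J.~Dreier, N.~M\"ahlmann, S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
\bibitem{EK} S.~Eshel, I.~Kaplan. On uniform definability of types over finite sets for NIP formulas. \emph{J. Math. Logic} 21, 2021.
\bibitem{GR} E.~Grienenberger, M.~Ritzert. Learning definable hypotheses on trees. ICDT 2019.
\bibitem{GLR} M.~Grohe, C.~L\"oding, M.~Ritzert. Learning MSO-definable hypotheses on strings. ALT 2017.
\bibitem{GRdeg} M.~Grohe, M.~Ritzert. Learning first-order definable concepts over structures of small degree. LICS 2017.
\bibitem{GT} M.~Grohe, G.~Tur\'an. Learnability and definability in trees and similar structures. \emph{Theory Comput. Syst.} 37, 2004.
\bibitem{Hau} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory A} 69, 1995.
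\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound. \emph{Machine Learning} 2, 1988.
\bibitem{Mat} J.~Matou\v{s}ek. Range searching with efficient hierarchical cuttings. \emph{Discrete Comput. Geom.} 10, 1993.
\bibitem{MR} G.~L. Miller, J.~H. Reif. Parallel tree contraction and its application. FOCS 1985.
\bibitem{NW} D.~Q. Naiman, H.~P. Wynn. Independence number and the complexity of families of sets. \emph{Discrete Math.} 154, 1996.
\bibitem{PP} A.~Paszke, M.~Pilipczuk. VC density of set systems definable in tree-like graphs. MFCS 2020.
\bibitem{PST} M.~Pilipczuk, S.~Siebertz, S.~Toru\'nczyk. On the number of types in sparse graphs. LICS 2018.
\bibitem{SB} S.~Shalev-Shwartz, S.~Ben-David. \emph{Understanding Machine Learning}. Cambridge University Press, 2014.
\bibitem{VV} L.~G. Valiant, V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
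\bibitem{Wil} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348, 2005.
\end{thebibliography}

\end{document}
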